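\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Direct detection bounds the lifetime of compressed quark partners\\ for any dark matter spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colored partner $Q$ that is only slightly heavier than the dark matter $X$ is hard to find at the LHC, but it enhances the scattering of dark matter on nuclei. We consider self-conjugate dark matter of any spin $j$ and a light-quark partner of spin $j\pm1/2$. We show that the cross sections induced by $Q$ are fixed by the width of $Q\to qX$, the mass gap $\Delta$ and one chirality parameter. The relation holds to all orders in $\alpha_s$ at leading power in $\Delta/M_X$. We evaluate it at next-to-next-to-leading order for the chirality-flipping and the non-singlet axial amplitudes. The spin-dependent cross section depends neither on the chirality parameter nor on a Higgs portal, so for $j>0$ it bounds the width even where the spin-independent signal cancels. For 1 TeV dark matter of any nonzero spin, the LZ limit then forces a partner of the up or down quark to hadronize before it decays, for all gaps from a few GeV to about 80 GeV.
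\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many extensions of the Standard Model (SM) stabilize the dark matter with a $Z_2$ symmetry and contain colored $Z_2$-odd partners of the quarks. Squarks, Kaluza-Klein quarks and T-odd quarks are familiar examples. The LHC looks for such a partner $Q$ in events with jets and missing energy. These searches weaken when the gap $\Delta=M_Q-M_X$ between $Q$ and the dark matter $X$ is small, and they say little about the coupling that makes $Q$ decay.

Direct detection behaves in the opposite way, since the exchange of $Q$ is enhanced at small $\Delta$~\cite{Hisano:2011um}. Chen and Li~\cite{Chen:2016} used the amplitudes of Ref.~\cite{Hisano:2010yh} to compare vector dark matter with the spin-independent (SI) limit of LUX. For light-quark partners with $\Delta=5$ GeV, and for chiral, vector or axial couplings, they found that the allowed couplings are so small that $Q$ outlives the hadronization time. That conclusion rests on a leading-order calculation in one model. It also relies on the SI amplitude, which can be cancelled by a Higgs portal or by a slight change in the chirality of the coupling.

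Other work has refined the scattering amplitudes model by model. Leading-order matching for spins $0$, $1/2$ and $1$ is collected in Ref.~\cite{Hisano:2015bma}, and its renormalization group improvement is studied in Ref.~\cite{Mohan:2019zrk}. Next-to-leading-order (NLO) corrections have been computed for neutralinos~\cite{Klasen:2016qyz} and for Dirac dark matter~\cite{Borschensky:2020olr}. Recent surveys of the constraints are Refs.~\cite{Arina:2025zpi,Becker:2026}. The work closest in method to ours is that of Berlin, Robertson, Solon and Zurek~\cite{Berlin:2015njh}. They treated a bino and a nearly degenerate sbottom as heavy particles coupled through a heavy-light current, and summed the leading logarithms.

In this study we use that effective theory for arbitrary spins and apply it to the decay of $Q$ as well. One operator controls both processes, so its coefficient can be eliminated. At tree level this resembles the familiar way of writing a Breit-Wigner amplitude in terms of a width. We show that it survives to all orders in QCD, with factors that are the same in every model. We obtain the leading-power factors at next-to-next-to-leading order (NNLO), apart from one flavor-singlet term, by combining two-loop results from $B$ physics and from the theory of quasi parton distributions. To our knowledge neither the relation nor these factors have been given before. The spin-dependent (SD) part of the relation extends the hadronization result of Ref.~\cite{Chen:2016} to every nonzero dark matter spin, every chirality, any Higgs portal, and gaps up to about 80 GeV.

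Section~\ref{sec:model} sets up the effective theory and derives the relation. Section~\ref{sec:result} turns it into bounds on the width, and Section~\ref{sec:summary} summarizes. The two-loop coefficients are worked out in the Appendix.

\section{Simplified model and elastic scattering}
\label{sec:model}

Our reference example is the vector dark matter of Ref.~\cite{Chen:2016}, which has a Higgs portal $\lambda_{XH}X_\mu X^\mu H^\dagger H/2$ and the interaction
\be
{\cal L}=\bar Q\gamma^\mu(a+b\gamma_5)q\,X_\mu+{\rm h.c.}
\label{eq:vector}
\ee
More generally, let $X$ be a self-conjugate color singlet of spin $j$, and let $Q$ be a color triplet of spin $J=j\pm1/2$. These are the partner spins for which $Xq\to Q$ needs no orbital angular momentum. We make the following assumptions.
\begin{enumerate}
\item The scales satisfy $m_q,\Lambda_{\rm QCD}\ll\Delta\ll M_X$. The gap $\Delta$ is a difference of pole masses.
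\item The vertex without derivatives on the light quark is present, and higher operators are suppressed relative to it by powers of $1/M_X$.
\item We work to second order in this vertex and neglect electroweak loops. A Higgs portal is allowed, but an independent spin-dependent interaction, such as an $XXZ$ vertex, is not.
\end{enumerate}

Below the scale $M_X$, both $X$ and $Q$ are static. Their spins then decouple from the gluon field, whatever their values~\cite{Isgur:1989vq,Georgi:1990ak}. The quark field consists of two rotation doublets $q_h$, with $h=L,R$. Since spin $J$ occurs exactly once in $j\otimes\frac12$, rotational invariance allows one operator of lowest dimension for each chirality:
\be
{\cal L}_{\rm eff}=X^\dagger i\partial_tX+Q^\dagger(iD_t-\Delta)Q
+\Big[\sum_{h=L,R}c_h(\mu)\,\langle J\lambda|m\,s\rangle\,Q^\dagger_\lambda X_m\,q_{hs}+{\rm h.c.}\Big].
\label{eq:eft}
\ee
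Here $\langle J\lambda|m\,s\rangle$ is a Clebsch-Gordan coefficient and repeated spin labels are summed. Because $X$ is self-conjugate, CPT supplies the same terms for the antipartner, with $q\to q^c$ and $c_{L,R}\to c_{R,L}^*$ up to a common phase. All QCD corrections from the scale $M_X$ are contained in $c_L$ and $c_R$. We define
\be
c^2=|c_L|^2+|c_R|^2,\qquad r=\frac{2\,{\rm Re}\,(c_L^*c_R)}{c^2}\in[-1,1].
\ee
For Eq.~(\ref{eq:vector}), the static limit of $\bar Q\gamma^i(a+b\gamma_5)q$ is $Q^\dagger\sigma^i[(a+b)q_R-(a-b)q_L]/\sqrt2$. The field $X^i$ carries a factor $1/\sqrt{2M_X}$, and the Clebsch-Gordan matrix is $\sigma^i/\sqrt3$. At tree level, therefore,
\be
c^2=\frac{3(a^2+b^2)}{2M_X},\qquad r=\frac{b^2-a^2}{a^2+b^2}.
\label{eq:cvector}
\ee

We first compute the inclusive width $\Gamma$ of $Q\to qX$, with any additional QCD radiation. Gluons do not act on the labels $\lambda$ and $m$. The average over $\lambda$ and the sum over $m$ can thus be done before any QCD integral:
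\be
\frac1{2J+1}\sum_{\lambda,m}\langle m\,s'|J\lambda\rangle\langle J\lambda|m\,s\rangle=\frac12\,\delta_{s's}.
\ee
What remains is the decay of a spinless static color source, which knows nothing about $j$ or $J$. Chiral symmetry removes the interference of $c_L$ and $c_R$, and parity makes their separate contributions equal. At tree level the quark has energy $\Delta$ and the rate is $c^2\int d^3p\,(2\pi)^{-3}\,\pi\,\delta(\Delta-|\bm p|)$. Hence, to all orders in $\alpha_s$,
\be
\Gamma=\frac{c^2(\mu)\,\Delta^2}{2\pi}\,R(\Delta,\mu),\qquad R=1+{\cal O}(\alpha_s),
\label{eq:width}
\ee
where $R$ is the same function in every model.

Next we consider scattering on a nucleon $N$ at rest, normalized to one particle per unit volume. The low-energy amplitude is the second-order energy shift $V$, a matrix in the spins, and the cross section is $m_N^2\overline{|V|^2}/\pi$ for $M_X\gg m_N$. The virtual $Q$ propagates for a Euclidean time $\tau$ and contributes $e^{-\tau\Delta}W(\tau,0)$, where $W$ is a straight Wilson line. The sum over its spin gives the projector onto spin $J$ in $j\otimes\frac12$,
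\be
P_J=\kappa+\eta\,\bm S\cdot\bm\sigma,\qquad
\kappa=\frac{2J+1}{2(2j+1)},\qquad \eta=\pm\frac1{2j+1}\quad{\rm for}\quad J=j\pm\tfrac12,
\label{eq:proj}
\ee
with $\bm S$ the spin of $X$. This follows from the eigenvalues $j$ and $-j-1$ of $\bm S\cdot\bm\sigma$. The partner thus contributes
\be
-\int_0^\infty d\tau\,e^{-\tau\Delta}\sum_{h,h'}c_{h'}^*c_h\,
\langle N|q^\dagger_{h'}(\tau)\,W(\tau,0)\,P_J\,q_h(0)|N\rangle
\label{eq:second}
\ee
to $V$, with the vacuum part subtracted. Parity-odd bilinears have no forward matrix element in a nucleon at rest. The parity-even part of the sum is $(c^2/2)\,q^\dagger(1+r\beta)WP_J\,q$, where $q=(q_L,q_R)$, $\beta=\gamma^0$, and $\bm\sigma$ acts as $\bm\Sigma={\rm diag}(\bm\sigma,\bm\sigma)$. To include the antipartner we define
\be
\Phi_G=\frac12\int_0^\infty d\tau\,e^{-\tau\Delta}\,
\langle N|q^\dagger(\tau)W(\tau,0)\,G\,q(0)+(q\to q^c)|N\rangle .
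\label{eq:Phi}
\ee
Eliminating $c^2$ with Eq.~(\ref{eq:width}) gives
\be
V=-\frac{2\pi\Gamma}{\Delta^2R}\Big[\kappa\,(\Phi_1+r\,\Phi_\beta)+\eta\,\bm S\cdot(\Phi_{\bm\Sigma}+r\,\Phi_{\beta\bm\Sigma})\Big].
\label{eq:master}
\ee

Equation~(\ref{eq:master}) holds to all orders in $\alpha_s$. The ratios $\Phi_G/R$ are properties of QCD alone. They are independent of $\mu$, because numerator and denominator each contain two heavy-light currents. In particular, all logarithms of $M_X/\Delta$ have cancelled.

No contact term has been lost. The non-integrable singularities of Eq.~(\ref{eq:second}) at $\tau\to0$ multiply the unit operator and only renormalize $M_X$. Contact interactions with dimension-three and dimension-four QCD operators arise at the scale $M_X$, with coefficients of order $c^2/M_X$ and $c^2/M_X^2$. The terms we keep are of order $c^2/\Delta$ and $c^2/\Delta^2$. If both chiralities couple, the contact terms can shift $r$ by ${\cal O}(\Delta/M_X)$. If only one chirality couples, $r$ vanishes exactly.

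For $\Delta\gg\Lambda_{\rm QCD}$ the bilinear in Eq.~(\ref{eq:Phi}) can be expanded in local operators, and only those even under charge conjugation survive. At dimension three these are $\bar qq$ for $G=\beta$ and the axial current for $G=\bm\Sigma$. The vector and tensor currents are odd, so $\Phi_1$ and $\Phi_{\beta\bm\Sigma}$ begin at dimension four. For $G=1$ the tree-level operator is $q^\dagger iD_0q$, which splits into a twist-two part and a trace. Thus
\be
\frac{\Phi_\beta}{R}=\frac{K_S\langle\bar qq\rangle_N}{\Delta},\qquad
\frac{\Phi_{\bm\Sigma}}{R}=\frac{K_A\,g_q^N+K_0\,g_0}{\Delta}\,\bm\sigma_N,\qquad
\frac{\Phi_1}{R}=\frac{T_q^N}{\Delta^2},
\label{eq:ope}
\ee
\be
T_q^N=\frac34\,m_N\langle x\rangle_q^N+\frac14\,m_q\langle\bar qq\rangle_N+{\cal O}(\alpha_sm_N).
\label{eq:T}
\ee
Here $g_q^N$ is the axial charge of flavor $q$, $g_0=\sum_qg_q^N$, and $\langle x\rangle_q^N$ is the momentum fraction carried by $q$ and $\bar q$. All of them are taken at $\mu=2\Delta$. The operator $\alpha_sG^2$ does not enter Eq.~(\ref{eq:T}) at leading order, since its one-loop coefficient vanishes for a static partner~\cite{Chetyrkin:2021qvd}. The term $\Phi_{\beta\bm\Sigma}$ is a power correction to $\Phi_{\bm\Sigma}$.

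The spin average of $(\bm S\cdot\bm\sigma_N)^2$ is $j(j+1)$, so we arrive at
\begin{align}
\sigma_{SI}^N&=4\pi m_N^2\,\kappa^2\left[r\,K_S\langle\bar qq\rangle_N+\frac{T_q^N}{\Delta}\right]^2\frac{\Gamma^2}{\Delta^6},
\label{eq:SI}\\
\sigma_{SD}^N&=4\pi m_N^2\,\frac{j(j+1)}{(2j+1)^2}\left[K_A\,g_q^N+K_0\,g_0\right]^2\frac{\Gamma^2}{\Delta^6}.
\label{eq:SD}
\end{align}
The relative corrections to each term are ${\cal O}(\Delta/M_X)$ and ${\cal O}(\Lambda_{\rm QCD}/\Delta)$. The latter include the ambiguity of the pole mass. A Higgs portal adds an arbitrary term inside the bracket of Eq.~(\ref{eq:SI}) and leaves Eq.~(\ref{eq:SD}) unchanged.

With $y=\alpha_s(2\Delta)/\pi$ and $n$ massless flavors, the Appendix gives
\begin{align}
K_A&=1+\Big(\frac{8\pi^2}{9}-4\Big)y+(62.29-3.404\,n)\,y^2+{\cal O}(y^3),
\label{eq:KA}\\
K_S&=1+\Big(\frac{8\pi^2}{9}-\frac{11}3\Big)y+(55.86-2.659\,n)\,y^2+{\cal O}(y^3).
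\label{eq:KS}
\end{align}
The singlet coefficient $K_0$ requires a closed quark line joined to the nucleon by two gluons, so it starts at ${\cal O}(y^2)$. We have not computed it. It cancels in the difference of the proton and neutron amplitudes. The chirality-flipping amplitude and the isovector SD amplitude are therefore complete at NNLO, and the isoscalar SD amplitude is complete at NLO.

As a check, take $j=1$, $J=1/2$ and Eq.~(\ref{eq:cvector}). Equation~(\ref{eq:width}) gives $\Gamma=3(a^2+b^2)\Delta^2/(4\pi M_X)$, and Eq.~(\ref{eq:SD}) gives $\sigma_{SD}^N=m_N^2(a^2+b^2)^2(g_q^N)^2/(2\pi M_X^2\Delta^2)$. Both are the small-gap limits of the tree-level formulas in Ref.~\cite{Chen:2016}. The SI terms agree as well, except for the sign of the $a^2-b^2$ term printed there.\footnote{Our sign is fixed by parity: with a pure vector coupling, $X$ and a massive quark at rest cannot form $Q$, which requires $1+r=0$ for $b=0$. The sign decides only on which side of $|a|=|b|$ the cancellation discussed below occurs.}

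\section{Results}
\label{sec:result}

The dependence on the spins in Eqs.~(\ref{eq:SI}) and (\ref{eq:SD}) is mild. For all allowed $J$,
\be
\kappa\ge\frac14\quad(j\ge0),\qquad\qquad
\frac3{16}\le\frac{j(j+1)}{(2j+1)^2}<\frac14\quad(j\ge\tfrac12).
\label{eq:spin}
\ee
A single limit on the cross section therefore bounds the width in all models at once.

The SI limit alone is not enough. Equation~(\ref{eq:SI}) vanishes at $r=-T_q^N/(\Delta K_S\langle\bar qq\rangle_N)$, whose magnitude is below $0.01$ at $\Delta=5$ GeV. In the vector model, a change of less than one percent in $a/b$ away from the benchmark $a=b$ removes the leading SI amplitude on a given nucleus. The Higgs portal can do the same at any $r$. Equation~(\ref{eq:SD}) has no such freedom. Omitting $K_0$, it implies for every $j\ge1/2$ that
\be
\Gamma\le\frac{2\,\Delta^3\sqrt{\sigma_{SD}^N}}{\sqrt{3\pi}\;m_N\,K_A\,|g_q^N|}.
\label{eq:bound}
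\ee

To apply this to xenon we must allow for interference between protons and neutrons. The expected number of SD events is a non-negative quadratic form in the two amplitudes, so its square root obeys the triangle inequality. We treat the experimental limit as a limit on this number. We can then use the neutron-only limit in Eq.~(\ref{eq:bound}) if we replace $|g_q^N|$ by
\be
g=|g_q^n|-\xi\,|g_q^p|,
\ee
where $\xi^2$ is the ratio of the neutron-only to the proton-only limit. The LZ results~\cite{LZ:2022lsv} correspond to $\xi\simeq0.2$. With the proton charges $g_u=0.777$, $g_d=-0.438$ and $g_s=-0.053$~\cite{Lin:2018obj}, we find $g=0.28$ for an up partner and $g=0.69$ for a down partner. For degenerate $u,d,s$ partners with equal couplings, as in Ref.~\cite{Chen:2016}, we find $g=0.23$. We use this smallest value. The running of $g_0$ above 2 GeV, an effect of about $5\%$, is neglected.

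We assume that $X$ makes up the local dark matter and take $M_X=1$ TeV. As approximate values of the LZ limits~\cite{LZ:2024zvo} we adopt $\sigma_{SI}<3\times10^{-47}~{\rm cm}^2$ and $\sigma_{SD}^n<5\times10^{-42}~{\rm cm}^2$. The second is the value $2.5\times10^{-42}~{\rm cm}^2$ quoted at 500 GeV in Ref.~\cite{Roy:2026}, scaled linearly with the mass. Equation~(\ref{eq:bound}) becomes
\be
\Gamma\lesssim\frac{3.4\times10^{-7}~{\rm GeV}}{K_A}\left(\frac{\Delta}{\rm GeV}\right)^3
\left(\frac{\sigma^n_{\rm lim}}{5\times10^{-42}~{\rm cm}^2}\right)^{1/2}
\label{eq:num}
\ee
for any nonzero spin, any $r$ and any Higgs portal.

Without a Higgs portal, Eq.~(\ref{eq:SI}) gives stronger bounds away from its zero, and these also cover $j=0$. The momentum fractions used in Ref.~\cite{Chen:2016} give $\langle x\rangle\ge0.19$ for $u$ or $d$ averaged over xenon, so $T\ge0.134$ GeV at leading order. We take $\langle\bar qq\rangle_N=6$, which corresponds to a pion-nucleon sigma term of about 41 MeV at $\mu=2$ GeV. This is conservative, since $\langle\bar qq\rangle_N$ grows with $\mu$. With $\kappa\ge1/4$,
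\be
\frac{\Gamma}{\rm GeV}\lesssim
\begin{cases}
2.5\times10^{-9}\,(\Delta/{\rm GeV})^4, & \text{one chirality},\\[2pt]
5.6\times10^{-11}\,(\Delta/{\rm GeV})^3/K_S, & |r|=1.
\end{cases}
\label{eq:numSI}
\ee

\begin{table}[t]
\caption{Upper limits on $\Gamma(Q\to qX)$ in GeV for $M_X=1$ TeV and $n=5$. The SD row holds for any $j>0$, any $r$ and any Higgs portal. The SI rows hold for any $j$ without a portal.}
\label{tab:width}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\Delta$ (GeV) & 5 & 20 & 50 & 80\\
\hline
$\alpha_s(2\Delta)$ & 0.178 & 0.135 & 0.116 & 0.109\\
$K_A$ & 1.42 & 1.29 & 1.24 & 1.22\\
$K_S$ & 1.43 & 1.30 & 1.25 & 1.23\\
\hline
SD & $3.0\times10^{-5}$ & $2.1\times10^{-3}$ & $3.5\times10^{-2}$ & $0.14$\\
SI, one chirality & $1.6\times10^{-6}$ & $4.0\times10^{-4}$ & $1.6\times10^{-2}$ & $0.10$\\
SI, $|r|=1$ & $4.9\times10^{-9}$ & $3.4\times10^{-7}$ & $5.6\times10^{-6}$ & $2.3\times10^{-5}$\\
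\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:width} lists the resulting limits. We use the criterion of Ref.~\cite{Chen:2016} that $Q$ hadronizes when $\Gamma<\Lambda_{\rm QCD}\simeq0.2$ GeV. Every entry satisfies it. The SD limit reaches $0.2$ GeV near $\Delta=90$ GeV, and we quote 80 GeV to leave room for the uncertainties. This gap varies only as the sixth root of the experimental limit and the cube root of $g$.

At fixed width, the QCD corrections raise the SD cross section by a factor of $1.5$ to $2$. Keeping only the complete NLO result would weaken the SD row by $5\%$ to $12\%$. The size of the $\Delta/M_X$ corrections can be seen in the vector model. There the full tree-level formulas multiply the ratio of the SD amplitude to the width by
\be
\frac{(1+\delta)^3}{(1+\delta/2)^3\,(1+2\delta/3+\delta^2/3)},\qquad \delta=\frac{\Delta}{M_X}.
\ee
At $\delta=0.08$ this strengthens the bound by $6\%$.

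The argument extends to several partners, since their amplitudes add. Suppose they have a common spin $J$ but arbitrary small gaps, and define
\be
w_q=\sum_Q\frac{K_A\,\Gamma(Q\to qX)}{\Delta_Q^3}\ge0,\qquad q=u,d,s.
\ee
By isospin symmetry, the sum of the proton and neutron SD amplitudes is proportional to $(w_u+w_d)(g_u+g_d)+2w_sg_s$. If $w_s\le(w_u+w_d)/2$, this is at least $(w_u+w_d)\,g_0$ with $g_0=g_u+g_d+g_s\simeq0.29$. At NLO, therefore,
\be
w_u+w_d\le\frac{2\left(\sqrt{\sigma_{SD}^p}+\sqrt{\sigma_{SD}^n}\right)}{\sqrt{3\pi}\;m_N\,g_0}.
\ee
Up and down partners cannot hide each other from both proton and neutron targets. If each partner couples to one chirality and there is no portal, all leading-order SI terms have the same sign. The first line of Eq.~(\ref{eq:numSI}) then applies to each up or down partner separately, whatever the other partners and their spins.

The bounds also bear on the bound states raised in Ref.~\cite{Chen:2016}. For a spin-$1/2$ partner, the leading Coulombic estimate of the two-gluon width of the $Q\bar Q$ ground state is $(64/81)\,\alpha_s^2\bar\alpha_s^3M_Q$, with $\bar\alpha_s$ taken at the Bohr scale~\cite{Kats:2012ym}. This is about $0.01$ GeV at $M_Q=1$ TeV. On this estimate, Eq.~(\ref{eq:num}) makes annihilation faster than the decay of either constituent for $\Delta\lesssim25$ GeV. Resonance searches for such states would then apply at every coupling allowed by LZ.

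\section{Summary}
\label{sec:summary}

For a compressed spectrum, the decay of a quark partner and the scattering of dark matter are governed by the same heavy-light operator. Eliminating its coefficient gives Eq.~(\ref{eq:master}), which is valid to all orders in QCD and for every dark matter spin. The resulting cross sections, Eqs.~(\ref{eq:SI}) and (\ref{eq:SD}), contain universal QCD factors. We have given these at NNLO for the scalar and non-singlet axial terms.

The SD relation removes the dependence of earlier lifetime bounds on the model and on the absence of SI cancellations. For 1 TeV dark matter with nonzero spin, an up or down partner must hadronize before it decays whenever the gap lies between a few GeV and about 80 GeV.

Some cases remain open. The singlet coefficient $K_0$ is missing at two loops, and we have evaluated the twist-two term only at leading order. Scalar dark matter has no SD signal, so its SI cancellations remain. Top partners, for which $m_q\ll\Delta$ fails, are not covered. The numerical limits use approximate experimental values rather than a likelihood analysis.

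\appendix
\section{$K_A$ and $K_S$}

We write $a_s=\alpha_s/(4\pi)=y/4$ and use the $\overline{\rm MS}$ scheme, with $C_F=4/3$, $C_A=3$ and $T_F=1/2$.

Since $R$ is universal, it can be extracted from any one model. The decay $b\to uW^*$ near $q^2=m_b^2$ is the model of Eq.~(\ref{eq:vector}) with $a=-b$ and $1-q^2/m_b^2=2\Delta/m_b$. Czarnecki and Melnikov~\cite{Czarnecki:2001cz} computed its rate to two loops. Take the leading term in $1-q^2/m_b^2$, divide by its tree-level value, and set $\ln(1-q^2/m_b^2)=0$. At $\mu=m_b$ this corresponds to $\mu=2\Delta$, and their result is
\be
F=1+\Big(3-\frac{8\pi^2}{9}\Big)y+\Big(\frac8{27}X_A+\frac23X_{NA}+\frac n9X_L+\frac19X_H\Big)y^2,
\ee
where
\begin{align}
X_A&=\frac{523}{16}-\frac{39}2\zeta_3+7\pi^2\ln2-\frac{71\pi^2}6+\frac{16\pi^4}{15},\nonumber\\
X_{NA}&=\frac{1103}{16}-\frac{129}4\zeta_3-\frac{7\pi^2}2\ln2-\frac{881\pi^2}{72}+\frac{13\pi^4}{30},\nonumber\\
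X_L&=-\frac{117}4+12\zeta_3+\frac{41\pi^2}9,\qquad X_H=\frac{133}8-\frac{5\pi^2}3.
\end{align}
The matching coefficient of the spatial vector and axial currents at $\mu=m_b$ is~\cite{Broadhurst:1994se,Bekavac:2009zc}
\begin{align}
C=1-\frac43y+\Big[&-\frac{14651}{1728}-\frac{125\pi^2}{648}-\frac{7\pi^2}{54}\ln2-\frac7{36}\zeta_3\nonumber\\
&+\Big(\frac{133}{144}-\frac{5\pi^2}{54}\Big)+n\Big(\frac{445}{864}+\frac{\pi^2}{36}\Big)\Big]y^2,
\end{align}
where the first parenthesis is the heavy-quark loop. Then $R=F/C^2=1+R_1a_s+R_2a_s^2$, with
\begin{align}
R_1&=\frac{68}3-\frac{32\pi^2}9=-12.425,\nonumber\\
R_2&=\frac{24749}{18}-\frac{5896\pi^2}{27}-\frac{3872}9\zeta_3+\frac{784\pi^4}{81}
+n\Big(-\frac{1849}{27}+\frac{584\pi^2}{81}+\frac{64}3\zeta_3\Big)\nonumber\\
&=-354.61+28.321\,n .
\end{align}
The heavy-quark loop cancels between $F$ and $C^2$, as it must for a quantity defined in the static theory. So do the $\pi^2\ln2$ terms.

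For the scattering we need the short-distance coefficients of the bilinear in Eq.~(\ref{eq:Phi}). They are polynomials in $L=\ln(\mu\tau e^{\gamma_E}/2)$. At $\mu=2\Delta$,
\be
\Delta\int_0^\infty d\tau\,e^{-\tau\Delta}\,\{1,\;L,\;L^2\}=\{1,\;0,\;\pi^2/6\},
\label{eq:laplace}
\ee
so terms linear in $L$ do not contribute.

The coefficient of $\bar qq$ is the quark-condensate coefficient in the correlator of two static heavy-light currents, Eq.~(37) of Ref.~\cite{Chetyrkin:2021qvd}. It has no $L^2$ term at two loops and gives $1+S_1a_s+S_2a_s^2$, with
\be
S_1=8,\qquad
S_2=\frac{2140}9+\frac{212\pi^2}{27}-\frac{224}9\zeta_3-\frac{128}9n=285.35-14.222\,n .
\ee

The bilinear with $G=\Sigma^i$ is an axial current transverse to the Wilson line. By chiral symmetry its non-singlet coefficient equals that of the transverse vector current. In Euclidean space the direction of the line is immaterial, so this is the coefficient $C_0$ of the quasi parton distribution, known at two loops~\cite{Li:2020xml,Chen:2020ody}. For $n=3$, Eq.~(A13) of Ref.~\cite{Gao:2021dbh} reads in our notation
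\begin{align}
C_0=1+\Big(8L+\frac{20}3\Big)a_s+\Big[&104L^2+\frac{4(1461+28\pi^2)}{27}L\nonumber\\
&+\frac{38127-824\pi^2-4032\zeta_3}{162}\Big]a_s^2 .
\label{eq:C0}
\end{align}
For general $n$, the renormalization group fixes the coefficient of $L^2$ to be $4(8+2\beta_0)=120-16n/3$, where $\beta_0=11-2n/3$.

The $n$ dependence of the constant comes from one quark bubble, and we obtain it with the standard modified propagator (cf.\ Ref.~\cite{Braun:2018brg}). Work in $d=4-2\epsilon$ dimensions with zero external momenta and gluon propagator $\delta_{\mu\nu}\,\mu^{2u}/(k^2)^{1+u}$. Each one-loop graph reduces to
\be
\int\frac{d^dk}{(2\pi)^d}\frac{e^{ikx}}{(k^2)^\nu}=\frac{\Gamma(d/2-\nu)}{4^\nu\pi^{d/2}\,\Gamma(\nu)}\,(x^2)^{\nu-d/2}.
\ee
With $s=u+\epsilon$ and $L=0$, their sum is
\be
B(u)=2C_Fa_s\,e^{\gamma_E(\epsilon-2s)}\frac{\Gamma(1-s)}{s\,\Gamma(1+u)}
\left[\frac1{1-2s}+\frac1{1+u}-\frac{1-\epsilon}{2+u}\right].
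\label{eq:B}
\ee
The three terms are the Wilson-line self-energy, the two vertex graphs, and the gluon exchange between the quark legs. The finite part of $B(0)$ is $20a_s/3$, as in Eq.~(\ref{eq:C0}). The bubble and the coupling counterterm give
\be
-\frac{2n}{3}\frac{a_s}{\epsilon}\big[D(\epsilon)B(\epsilon)-B(0)\big],\qquad
D(\epsilon)=1+\frac53\epsilon+\Big(\frac{28}9-\frac{\pi^2}{12}\Big)\epsilon^2+\dots,
\ee
whose finite part is
\be
-\frac{2n}3\,C_Fa_s^2\left[\Big(\frac{661}{24}+\frac{\pi^2}4\Big)-\Big(8+\frac{\pi^2}4\Big)\right]=-\frac{469}{27}\,n\,a_s^2 .
\ee
For the scalar bilinear, the last term in the bracket of Eq.~(\ref{eq:B}) becomes $-(2-\epsilon)/(1+u)$. The same steps then reproduce $S_1$ and the $n$ term of $S_2$, which checks the method.

Applying Eq.~(\ref{eq:laplace}), the axial coefficient is $1+A_1a_s+A_2a_s^2$, with
\be
A_1=\frac{20}3,\qquad
A_2=\frac{15523}{54}+\frac{1208\pi^2}{81}-\frac{224}9\zeta_3-n\Big(\frac{469}{27}+\frac{8\pi^2}9\Big)=404.74-26.143\,n .
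\ee
Dividing by $R$,
\begin{align}
K_A&=1+(A_1-R_1)\,a_s+\big[A_2-R_2-R_1(A_1-R_1)\big]a_s^2\nonumber\\
&=1+19.092\,a_s+(996.6-54.46\,n)\,a_s^2,\\
K_S&=1+(S_1-R_1)\,a_s+\big[S_2-R_2-R_1(S_1-R_1)\big]a_s^2\nonumber\\
&=1+20.425\,a_s+(893.8-42.54\,n)\,a_s^2.
\end{align}
These are Eqs.~(\ref{eq:KA}) and (\ref{eq:KS}).

\begin{thebibliography}{99}

\bibitem{Hisano:2011um}
J.~Hisano, K.~Ishiwata and N.~Nagata, arXiv:1110.3719.

\bibitem{Chen:2016}
C.-R.~Chen and M.-J.~Li, arXiv:1609.07583.

\bibitem{Hisano:2010yh}
J.~Hisano, K.~Ishiwata, N.~Nagata and M.~Yamanaka, arXiv:1012.5455.

\bibitem{Hisano:2015bma}
J.~Hisano, R.~Nagai and N.~Nagata, arXiv:1502.02244.

\bibitem{Mohan:2019zrk}
K.~A.~Mohan, D.~Sengupta, T.~M.~P.~Tait, B.~Yan and C.-P.~Yuan, arXiv:1903.05650.

\bibitem{Klasen:2016qyz}
M.~Klasen, K.~Kova\v{r}\'ik and P.~Steppeler, arXiv:1607.06396.

\bibitem{Borschensky:2020olr}
C.~Borschensky, G.~Coniglio, B.~J\"ager, J.~Jochum and V.~Schipperges, arXiv:2008.04253.

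\bibitem{Arina:2025zpi}
C.~Arina {\it et al.}, arXiv:2504.10597.

\bibitem{Becker:2026}
M.~Becker, E.~Copello, J.~Harz and M.~Napetschnig, arXiv:2601.03026.

\bibitem{Berlin:2015njh}
A.~Berlin, D.~S.~Robertson, M.~P.~Solon and K.~M.~Zurek, arXiv:1511.05964.

\bibitem{Isgur:1989vq}
N.~Isgur and M.~B.~Wise, Phys.\ Lett.\ B {\bf 232}, 113 (1989).

\bibitem{Georgi:1990ak}
H.~Georgi and M.~B.~Wise, Phys.\ Lett.\ B {\bf 243}, 279 (1990).

\bibitem{Chetyrkin:2021qvd}
K.~G.~Chetyrkin and A.~G.~Grozin, arXiv:2111.14571.

\bibitem{LZ:2022lsv}
J.~Aalbers {\it et al.} (LZ Collaboration), arXiv:2207.03764.

\bibitem{Lin:2018obj}
H.-W.~Lin, R.~Gupta, B.~Yoon, Y.-C.~Jang and T.~Bhattacharya, arXiv:1806.10604.

\bibitem{LZ:2024zvo}
J.~Aalbers {\it et al.} (LZ Collaboration), arXiv:2410.17036.

\bibitem{Roy:2026}
S.~Roy, P.~Schwaller and C.~E.~M.~Wagner, arXiv:2609.40234.

\bibitem{Kats:2012ym}
Y.~Kats and M.~J.~Strassler, arXiv:1204.1119.

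\bibitem{Czarnecki:2001cz}
A.~Czarnecki and K.~Melnikov, arXiv:hep-ph/0112264.

\bibitem{Broadhurst:1994se}
D.~J.~Broadhurst and A.~G.~Grozin, arXiv:hep-ph/9410240.

\bibitem{Bekavac:2009zc}
S.~Bekavac, A.~G.~Grozin, P.~Marquard, J.~H.~Piclum, D.~Seidel and M.~Steinhauser, arXiv:0911.3356.

\bibitem{Li:2020xml}
Z.-Y.~Li, Y.-Q.~Ma and J.-W.~Qiu, arXiv:2006.12370.

\bibitem{Chen:2020ody}
L.-B.~Chen, W.~Wang and R.~Zhu, arXiv:2006.14825.

\bibitem{Gao:2021dbh}
X.~Gao {\it et al.}, arXiv:2112.02208.

\bibitem{Braun:2018brg}
V.~M.~Braun, A.~Vladimirov and J.-H.~Zhang, arXiv:1810.00048.

\end{thebibliography}

\end{document}
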